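\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}{Example}
\newtheorem{nota}{Notation}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\bchi{\boldsymbol{\chi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact breathers for the cubic Schr\"odinger equation\\ with a time-periodic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic solutions of the indefinite singular equation $u''=h(t)/u^3$ serve as a model for breathers of
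\[
i\psi_t+\Delta\psi+g(t)|\psi|^2\psi=0,
\]
where $g$ is periodic. The model neglects radiation, so it does not decide whether these breathers exist. We prove that exact, exponentially localized breathers with non-constant $g$ exist in dimensions one, two and three. We also classify the radial ones near the ground state when $g$ is analytic and close to $1$. For all but countably many periods, the harmonics of $g$ below the continuous spectrum can be prescribed freely, and they determine all the others.
\end{abstract}

{\small\noindent{\em MSC 2020 Classification}: 35Q55, 35B10, 35C08, 34C25}

\section{Introduction and main results}

Much is now known about the periodic problem for the indefinite singular equation
\begin{equation}\label{ode}
u''=\frac{h(t)}{u^\lambda},\qquad \lambda>0 .
\end{equation}
A non-trivial weight admitting a periodic solution must change sign and have negative mean. These conditions suffice for several classes of weights when $\lambda\ge1$ \cite{BT,U1,HZ}, but not for all weights \cite{U2}. Godoy and Zamora \cite{GZ} proved solvability for every $\lambda>0$ when $h=-\beta^2+\beta\widetilde h$, where $\widetilde h\ne0$ has mean zero and $\beta>0$ is small. The case of two-step weights was completed in \cite{Ca}.

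The first application mentioned in \cite{GZ} is the stabilization of matter-wave breathers. It concerns the equation
\begin{equation}\label{nls}
i\psi_t+\Delta\psi+g(t)|\psi|^2\psi=0,\qquad x\in\RR^d,
\end{equation}
with a real $T$-periodic coefficient $g$. For $d=2$, variational and moment approximations lead to \eqref{ode} with $\lambda=3$ for the width of $\psi$. A periodic width is then read as a pulsating condensate that needs no trap \cite{SU,ACKM,MPT}.

These approximations leave out radiation. Itin, Morishita and Watanabe \cite{IMW} observed that the numerically computed states lose mass steadily. They asked whether there is a genuine breather behind the phenomenon, and found neither numerical nor mathematical evidence for one. The question underlying this application of \eqref{ode} is therefore the following: \emph{can \eqref{nls}, with non-constant periodic $g$, have a non-zero localized solution that is exactly periodic up to a phase?}

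The obstruction is that all but finitely many harmonics of such a solution resonate with the continuous spectrum. Resonances of this kind generically destroy periodic solutions \cite{Si}. For \eqref{nls} with an added potential, Cuccagna, Kirr and Pelinovsky \cite{CKP} proved that small ground states decay under a resonance condition. The closest positive result known to us is linear: Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} found exceptional periodic modulations of a delta potential that admit a localized periodic state. To our knowledge no example was known for \eqref{nls}.

We answer the question affirmatively. Let $d\in\{1,2,3\}$ and let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. By a \emph{breather} we mean a non-zero solution $\psi=e^{it}\phi(t,r)$ of \eqref{nls}, $r=|x|$, where $\phi$ is $T$-periodic in $t$ and decays exponentially in $r$. The frequency $1$ of the phase is a normalization, because of the scaling $\psi\mapsto\mu\psi(\mu^2t,\mu x)$.

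Put $\omega=2\pi/T$, assume $1/\omega\notin\ZZ$, and write $f=\sum_nf_ne^{-in\omega t}$. The resonant harmonics are those in
\[
\cH:=\{n\in\ZZ:\ |n|\omega>1\}.
\]
We call $f$ \emph{high} if $f_n=0$ for $n\notin\cH$, and \emph{low} if $f_n=0$ for $n\in\cH$. Fix $\nu\in(0,1/2)$ such that $\nu^2<1-|n|\omega$ for $n\notin\cH$. For $\rho,\tau\ge0$ set $\varpi_{\rho,\tau}(n):=\exp(\rho|n|+\tau|n|^{3/4})$ and
\[
\|f\|_{\rho,\tau}:=\sum_n\varpi_{\rho,\tau}(n)|f_n|,\qquad
\tn{\phi}_{\rho,\tau}:=\sum_n\varpi_{\rho,\tau}(n)\sup_{r\ge0}e^{\nu r}|\phi_n(r)| .
\]

\begin{The}\label{main}
Let $d\in\{1,2,3\}$. There is a countable set $\cN\subset(0,\infty)$ such that, for every positive $\omega\notin\cN$ and every $\rho_*>0$, there are $\delta_1,\delta_2,C>0$ with the following property.

For each real low function $p$ with $\|p\|_{\rho_*,0}\le\delta_1$ there is exactly one real high function $q$ with $\|q\|_{\rho_*,0}\le\delta_2$ such that \eqref{nls} with
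\[
g=1+p+q
\]
has a breather satisfying $\tn{\phi-Q}_{0,0}\le\delta_2$. This breather is smooth and unique up to a constant phase. For a suitable choice of the phase,
\[
\|q\|_{\rho_*,0}\le C\|p\|_{\rho_*,0}^2,\qquad \tn{\phi-Q}_{\rho_*,0}\le C\|p\|_{\rho_*,0}.
\]
\end{The}

No spectral hypothesis is assumed. The theorem contains both an existence and a non-existence statement.

\begin{Cor}\label{cor1}
Let $\omega\notin\cN$.
\begin{description}
\item[(i)] Let $p_0$ be a real $T$-periodic trigonometric polynomial of degree $D\ge1$ with $D\omega<1$, and let $m$ be the least integer with $mD\omega>1$. For every small $\varepsilon\ne0$ there is a real analytic $T$-periodic coefficient $g=1+\varepsilon p_0+O(\varepsilon^m)$ for which \eqref{nls} has a breather. Its modulus is not constant in time.
\item[(ii)] If $\omega>1$ and $\|g-1\|_{\rho_*,0}$ is small, then \eqref{nls} has a breather with $\tn{\phi-Q}_{0,0}\le\delta_2$ only if $g$ is constant.
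\end{description}
\end{Cor}

\begin{Exa}
If $\omega\in(1/10,1/9)\setminus\cN$, then a correction of size $O(\varepsilon^{10})$, involving only harmonics $|n|\ge10$, turns $1+\varepsilon\cos\omega t$ into a coefficient with an exact breather.
\end{Exa}

In the plane, these breathers realize the regime studied in \cite{GZ}.

\begin{Cor}\label{cor2}
Let $d=2$ and $\omega\notin\cN$, and let $\widetilde h\ne0$ be a real low function with mean zero. Let $\alpha$ be the mean square of the mean-zero primitive of $\widetilde h$, and $u_*:=\||x|Q\|_{L^2}$. For small $\varepsilon>0$ there are a coefficient $g=1+O(\varepsilon)$ and a breather $\psi$ whose width $u(t):=\||x|\psi(t)\|_{L^2}=u_*+O(\varepsilon)$ is a $T$-periodic solution of $u''=h(t)/u^3$, where
\[
h=\varepsilon\widetilde h+O(\varepsilon^2),\qquad \overline h=-3\alpha u_*^{-4}\varepsilon^2+O(\varepsilon^3).
\]
Moreover, there is $t_0$ such that $\psi$ blows up in finite time if $g$ is frozen at the value $g(t_0)$ for $t\ge t_0$.
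\end{Cor}

We make no claim about stability. The large and fast sinusoidal modulations simulated in \cite{SU,MPT,IMW} are also outside the scope of Theorem \ref{main}.

The proof uses the $n$-th harmonic of $q$ to cancel the radiation in the $n$-th channel. The coupling between the two is of order $n\,e^{-s_*\sqrt{n\omega}}$, where $\pm is_*$ are the complex singularities of $Q$ nearest to the real axis. Hence the linearized problem at $g\ne1$ is not a small perturbation of the one at $g=1$. We show that the singularity persists as a moving singularity $r=z(t)$, and that the linearized problem does become perturbative along a line that follows $z(t)$.

Several ideas come from earlier work. Measuring small radiation near complex singularities goes back to Segur and Kruskal \cite{SK}; see \cite{De,GGSZ} for rigorous non-existence theorems based on such singularities. Moving singularities are the subject of Painlev\'e analysis \cite{WTC,KL}. Our inner solution \eqref{inner} is a rational limit of Kaup's eigenfunctions \cite{Ka}. Counterterms and Newton's method on shrinking strips are classical tools of KAM theory; see for instance \cite{Mo}.

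In Section \ref{s2} we reduce the problem to an equation $A(g)=0$. Section \ref{s3} constructs the moving singularity, and Section \ref{s4} uses it to invert $DA(g)$. Theorem \ref{main} and Corollary \ref{cor1} are proved in Section \ref{s5}, and Corollary \ref{cor2} in Section \ref{s6}. Two lemmas that concern only $Q$ are proved in Section \ref{s7}.

\begin{nota}
We put $b:=(d-1)/2$, so that $\Delta=\partial_r^2+2br^{-1}\partial_r$. Also $\one:=(1,1)$, $\sigma_3:=\diag(1,-1)$, $k_n:=\sqrt{|n|\omega-1}$ for $n\in\cH$, and $k_0:=0$. The $n$-th Fourier coefficient of $f$ is also written $[f]_n$.

In Sections \ref{s2}--\ref{s4} we omit the index $\rho$. \emph{All constants there are independent of $\rho\ge0$.} The norm $\|\cdot\|_\tau$ defines a Banach algebra $\cA_\tau$. Suppose that $F$ is an $\cA_\tau$-valued holomorphic function bounded by $M$ on $|r-r_0|<2\eta$, and that $\|X-r_0\|_\tau\le\eta$. By Taylor's series, $F(t,X(t))$ belongs to $\cA_\tau$, has norm at most $2M$, and is holomorphic in $X$. Compositions are understood in this sense.
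\end{nota}

\section{From the Schr\"odinger equation to an equivalent equation for the coefficient}\label{s2}

Let $j(\zeta)$ be $\cos\zeta$, $J_0(\zeta)$ or $\sin\zeta/\zeta$ for $d=1,2,3$, respectively. Then $\Delta j+j=0$ and
\begin{equation}\label{bessel}
|j(\zeta)|\le C(1+|\zeta|)^{-b}e^{|\Im\zeta|},\qquad \lim_{\Im\zeta\to+\infty}\zeta^be^{i\zeta}j(\zeta)\ \text{ exists and is not }0 .
\end{equation}
For $E>1$ and $k=\sqrt{E-1}$ define
\[
\chi_E(r):=c_E\,k^bj(kr)e^{-r^2},\qquad c_E^{-1}:=\int_0^\infty(kr)^{2b}j(kr)^2e^{-r^2}dr .
\]
The constant $c_E$ has a positive limit as $E\to\infty$. Put $\bchi_E:=(\chi_E,0)$ and $\bchi_{-E}:=(0,\chi_E)$ for $E>1$, and $\bchi_0:=e^{-r^2}(i,-i)$.

We treat $\phi$ and its conjugate as independent unknowns $U=(\phi,\widetilde\phi)$, and write
\[
N(U):=\phi\widetilde\phi\,U,\qquad \cW:=N'(Q\one)=Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
Let $Y$ be the space of continuous radial functions with norm $\sup e^{\nu r}|u|$, and $Z$ the space of radial functions with norm $\int_0^\infty r^be^{\nu r}|f|\,dr$. Multiplication is bounded from $Y\times Y$ to both $Y$ and $Z$. Consider, in the sense of distributions on $\RR^d$, the problem
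\begin{equation}\label{lin}
(\Delta-1+E\sigma_3+\cW)V+F=a\bchi_E,\qquad (V,a)\in Y^2\times\CC .
\end{equation}
If $0<|E|<1$, we set $a=0$ and omit the right-hand side. If $E=0$, we add the condition $\int_{\RR^d}(V^1-V^2)Q=0$.

\begin{Lem}\label{linear}
There is a countable set $\cN_0\supset\{1,\frac12,\frac13,\dots\}$ with the following property. If $\omega\notin\cN_0$, $E\in\omega\ZZ$ and $F\in Z^2$, then \eqref{lin} has a unique solution, and
\[
\|V\|_Y+|a|\le C\|F\|_Z
\]
with $C$ independent of $E$. If $F=Q^3\one$ and $|E|>1$, then $a=\gamma(|E|)$. Here $\gamma$ is meromorphic near $(1,\infty)$, real on the real axis, and independent of $\omega$.
\end{Lem}

The proof is in Section \ref{s7}. From now on $\omega\notin\cN_0$. For a function $a(t)$ with harmonics in $\cH\cup\{0\}$ we introduce the counterterm
\[
S_a(t,r):=\sum_{n\in\cH\cup\{0\}}a_n\bchi_{n\omega}(r)e^{-in\omega t}.
\]
Since $k_n=O(|n|^{1/2})$, it follows from \eqref{bessel} that, for $a\in\cA_\tau$ and $\tau\ge1$, the function $S_a$ is even and entire in $r$, with
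\begin{equation}\label{S}
\|S_a(\cdot,r)\|_{\tau-1}\le C\|a\|_\tau e^{-|\Re r|}\qquad\text{for }|\Im r|\le \text{const}.
\end{equation}
The modified equation is
\begin{equation}\label{mod}
i\sigma_3U_t+\Delta U-U+gN(U)=S_a .
\end{equation}

\begin{Pro}\label{LS}
There are $\delta_0,\delta_0',C>0$ such that the following holds for all $\tau\ge0$. If $g$ is complex and $\|g-1\|_\tau<\delta_0$, then \eqref{mod} has a unique solution $U=Q\one+V$, $a=a(g)$, with $\tn{V}_\tau\le\delta_0'$ and $\int(V_0^1-V_0^2)Q=0$. It is holomorphic in $g$, and
\[
\tn{V}_\tau+\|a\|_\tau\le C\|g-1\|_\tau .
\]
Let $A(g):=a(g)-a_0(g)$ be the high part of $a(g)$. Then
\begin{equation}\label{DA1}
[DA(1)\dot g]_n=\gamma(|n|\omega)\dot g_n\qquad\text{for }n\in\cH .
\end{equation}
If $g$ is real, then $a(g)$ is real and $\widetilde\phi=\overline\phi$. If in addition $\rho>0$ and $A(g)=0$, then $e^{it}\phi$ is a smooth breather.
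\end{Pro}

\begin{proof}
The $n$-th harmonic of \eqref{mod} is \eqref{lin} with $E=n\omega$ and
\[
F=[gN(Q\one+V)-N(Q\one)-\cW V]_n .
\]
The expression in brackets is a polynomial in $(g-1,V)$, each term of which contains $g-1$ or is at least quadratic in $V$. Lemma \ref{linear} and the contraction principle give the first assertions, and differentiation gives \eqref{DA1}.

For real $g$ the problem is invariant under $(\phi,\widetilde\phi,a)\mapsto(\overline{\widetilde\phi},\overline\phi,\overline a)$, so uniqueness gives the reality statement. If $A(g)=0$, the right-hand side of the equation for $\phi$ is $ia_0e^{-r^2}$. As $\rho>0$, elliptic regularity shows that $\phi$ is smooth, with exponentially decaying derivatives. Multiply by $\overline\phi$, take imaginary parts and integrate over $[0,T]\times\RR^d$. This gives $a_0\iint e^{-r^2}\Re\phi=0$. Since $\phi$ is close to $Q$, we get $a_0=0$.
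\end{proof}

Conversely, a breather with $\tn{\phi-Q}_{0,0}$ small satisfies the normalization of Proposition \ref{LS} after a small change of phase. Uniqueness for $\rho=\tau=0$ then gives $A(g)=0$ and determines $\phi$. Our problem is thus equivalent to $A(g)=0$.

\section{Continuation of solutions up to a complex singularity}\label{s3}

The next lemma is also proved in Section \ref{s7}.

\begin{Lem}\label{ground}
There is $s_*\in(0,\infty)$ such that $Q$ extends to an even holomorphic function on a neighbourhood of $\{|\Im r|\le s_*\}\setminus\{\pm is_*\}$. For large real $x$ it is holomorphic and $O(e^{-x})$ on the disc $|r-x|<3s_*$. The function $P(s):=Q(is)$ is positive and strictly increasing on $[0,s_*)$, and
\[
P(s)\to\infty,\qquad P'(s)/P(s)^2\to1/\sqrt2\qquad\text{as }s\uparrow s_* .
\]
\end{Lem}

Put $\Pi:=\{y\in\CC:-s_*/2<\Im y<0\}$ and $c_*:=-i\sqrt2$.

\begin{Pro}\label{sing}
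There are $\delta,C>0$ such that the following holds for $5\le\tau\le20$ and complex $g$ with $\epsilon:=\|g-1\|_\tau<\delta$. There exist $z\in\cA_{\tau-4}$ and a holomorphic map $\Phi:\Pi\to\cA_{\tau-4}^2$ such that $\Phi(t,r-z(t))$ solves \eqref{mod} with $a=a(g)$, and
\begin{gather}
\|z-is_*\|_{\tau-4}\le C\epsilon,\qquad \|\Phi(y)\|_{\tau-4}\le C(1+|y|^{-1})e^{-\nu|y|},\label{Phi1}\\
\|\Phi(y)-c_*y^{-1}\one\|_{\tau-4}\le C(1+\epsilon|y|^{-1}).\label{Phi2}
\end{gather}
Both $z$ and $\Phi$ are holomorphic in $g$ and do not depend on the choice of $\tau$. For $g=1$ one has $\Phi(y)=Q(is_*+y)\one$.
\end{Pro}

\begin{proof}
Every object below is the limit of a uniformly convergent Picard iteration whose formulas do not involve $\tau$. This gives the holomorphy in $g$ and the independence of $\tau$. We decrease $\delta$ finitely many times.

\smallskip\noindent
\emph{Step 1: away from the singularities.} Fix a small $\eta>0$ and let
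\[
\Sigma_\eta:=\{|\Im r|\le s_*,\ |r-is_*|\ge\eta,\ |r+is_*|\ge\eta\}.
\]
We claim that, for $\epsilon$ small depending on $\eta$, the function $V$ extends holomorphically to a uniform neighbourhood of $\Sigma_\eta$, with
\begin{equation}\label{outer}
\|V(r)\|_{\tau-2}\le C_\eta\,\epsilon\, e^{-\nu|\Re r|}.
\end{equation}

Take $R$ large. For real $x\ge R$ let $\Omega_x$ be the disc $|r-x|<2s_*$. Let $\Omega_0$ be a small uniform neighbourhood of the union of the segments $[0,r]$ with $r\in\Sigma_\eta$ and $|\Re r|\le R$. For $x=0$ and for $x\ge R$, the set $\Omega_x$ is star-shaped about $x$ and has radius at most some fixed $L$. By Lemma \ref{ground}, $Q$ is holomorphic and uniformly bounded on these sets.

On the real axis $V$ satisfies
\begin{equation}\label{volt}
V(r)=V(x)+K(r,x)V_r(x)+\int_x^rK(r,s)\bigl[-i\sigma_3V_t(s)+G(s,V(s))\bigr]ds,
\end{equation}
where the second term is absent if $x=0$, and
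\[
K(r,s):=\int_s^r(s/s')^{2b}ds',\qquad G(r,V):=V-gN(Q\one+V)+N(Q\one)+S_a .
\]
We solve \eqref{volt} in $\Omega_x$, integrating along segments, on which $|K(r,s)|\le C|r-s|$. By Proposition \ref{LS} and \eqref{S}, both $V(x)$ and $G(r,0)$ are $O(\epsilon e^{-\nu x})$ in $\cA_{\tau-1}$. On the real axis the same bound holds for $\Delta V$, by the equation. It therefore holds for $V_r(x)$ when $x\ge R$.

Use functions with holomorphic Fourier coefficients and the norm
\[
\sup_{r\in\Omega_x}e^{-M|r-x|}\|V(r)\|_{\tau(r)},\qquad \tau(r):=\tau-1-|r-x|/L .
\]
Since $\sup_n|n|e^{-\theta|n|^{3/4}}\le C\theta^{-4/3}$, we have
\[
\|V_t(s)\|_{\tau(r)}\le C|r-s|^{-4/3}\|V(s)\|_{\tau(s)}\qquad\text{for }s\in[x,r).
\]
On the ball of radius $e^{-ML}$ one has $\|V(r)\|_{\tau(r)}\le1$. Hence the right-hand side of \eqref{volt} has Lipschitz constant at most $C\int_0^Ls^{-1/3}e^{-Ms}ds$ on that ball. Fix $M$ so that this is at most $1/2$. For small $\epsilon$ we obtain a fixed point of size $O(\epsilon e^{-\nu x})$.

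The same estimate on real segments shows that the fixed point extends $V$. On $\Omega_0$ it is even, by uniqueness. The extensions agree on overlaps by the identity theorem, and evenness provides the extension to the left. This proves \eqref{outer}.

\smallskip\noindent
\emph{Step 2: the amplitude as independent variable.} Fix $s_0<s_*$, to be chosen close to $s_*$, and put $w_0:=1/P(s_0)$. Near $r=is_0$ write $U=w^{-1}(e^{i\theta},e^{-i\theta})$, with $w$ close to $1/Q$ and $\theta$ small. Then \eqref{mod} becomes
\begin{align*}
ww_{rr}&=2w_r^2+g-2b\,ww_r/r-w^2(1+\theta_t+\theta_r^2)-w^3S_+,\\
w\theta_{rr}&=2w_r\theta_r+w_t-2b\,w\theta_r/r+w^2S_-,
\end{align*}
where $S_+:=(S_a^1e^{-i\theta}+S_a^2e^{i\theta})/2$ and $S_-:=(S_a^1e^{-i\theta}-S_a^2e^{i\theta})/(2i)$.

Since $Q'(is_0)\ne0$, the implicit function theorem in $\cA_{\tau-2}$ gives $r=X(t,w)$ and $\theta=\Theta(t,w)$ for $w$ near $w_0$ and $\epsilon$ small. Thus
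\begin{equation}\label{ident}
U(t,X)=w^{-1}(e^{i\Theta},e^{-i\Theta}).
\end{equation}
Set $v:=w_r$, $I:=v^2+g/2$ and $J:=\theta_r-X_t/2$, as functions of $(t,w)$. The chain rule gives $w_t=-vX_t$ and $\theta_t=\Theta_t-\theta_rX_t$. Therefore
\begin{equation}\label{hodo}
\begin{aligned}
X_w&=1/v,\qquad\qquad \Theta_w=(J+X_t/2)/v,\\
I_w&=\frac{4I}{w}-\frac{4bv}{X}-2w\Bigl(1+\Theta_t+J^2-\frac{X_t^2}{4}\Bigr)-2w^2S_+,\\
J_w&=\frac{2J}{w}-\frac12\Bigl(\frac1v\Bigr)_t-\frac{b(2J+X_t)}{vX}+\frac{wS_-}{v}.
\end{aligned}
\end{equation}
Here $v=i\sqrt{g/2-I}$, because $v=iP'/P^2$ on the imaginary axis when $g=1$. Write \eqref{hodo} as
\[
\mathbf u_w=w^{-1}\Gamma\mathbf u+H(w,\mathbf u),\qquad \mathbf u:=(X,\Theta,I,J),\quad \Gamma:=\diag(0,0,4,2).
\]

Inserting a factor $(1+|n|)^m$, $m\ge0$, in the norm of $\cA_{\tau'}$ again gives a Banach algebra. Let $|\mathbf u|_{\tau'}$ be the sum of these norms of the four components, with exponents $m=(\frac53,\frac43,1,\frac23)$. Let $\mathbf u_*:=(is_*,0,0,0)$ and $c_1:=\min\{s_*/2,1/8\}$. Suppose
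\[
\tau-4\le\tau'\le\tau-3,\qquad |w|\le1,\qquad |\mathbf u-\mathbf u_*|_{\tau'}\le c_1 .
\]
Then $v^{\pm1}$, $X_t$, $\Theta_t$ and $(1/v)_t$ are controlled with exponents $1,\frac23,\frac13$ and $0$, respectively. So $H$ is bounded and Lipschitz in $\mathbf u$ when its components are measured with exponents $(1,\frac23,\frac13,0)$. Each component thus loses $2/3$ of a derivative. Since $(2/3)/(3/4)=8/9$, the bound and the Lipschitz constant of $H$ from $|\cdot|_{\tau'}$ to $|\cdot|_{\tau''}$ are at most
\[
C(\tau'-\tau'')^{-8/9}\qquad\text{for }\tau-4\le\tau''<\tau' .
\]
This constant $C$ does not depend on $s_0$.

Now put $w=w_0e^{-\zeta}$ with $\zeta\in\mathcal S:=\{\Re\zeta>-1/8,\ |\Im\zeta|<3\}$. Let $\mathbf u^0$ be the value of $\mathbf u$ at $w_0$. We solve
\begin{equation}\label{volt2}
\mathbf u(\zeta)=e^{-\Gamma\zeta}\mathbf u^0-\int_0^\zeta e^{-\Gamma(\zeta-\zeta')}\,w_0e^{-\zeta'}H\bigl(w_0e^{-\zeta'},\mathbf u(\zeta')\bigr)d\zeta'
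\end{equation}
among holomorphic functions with $\sup_{\mathcal S}|\mathbf u(\zeta)-\mathbf u_*|_{\tau(\zeta)}\le c_1$, where $\tau(\zeta):=\tau-4+e^{-|\zeta|}$. Along the segment $[0,\zeta]$ the matrices $e^{-\Gamma(\zeta-\zeta')}$ have norm at most $2$, and $|e^{-\zeta'}|\le Ce^{-|\zeta'|}$. Hence the size and the Lipschitz constant of the integral term are at most
\[
Cw_0\int_0^{|\zeta|}e^{-s}\bigl(e^{-s}-e^{-|\zeta|}\bigr)^{-8/9}ds\le9Cw_0 .
\]
For $g=1$ we have $\mathbf u^0=(is_0,0,\frac12-P'(s_0)^2/P(s_0)^4,0)$, which tends to $\mathbf u_*$ as $s_0\uparrow s_*$. Fix $s_0$ so that this vector is within $c_1/8$ of $\mathbf u_*$, $w_0\le1/2$ and $9Cw_0\le c_1/2$. For small $\epsilon$, Step 1 gives $|\mathbf u^0-\mathbf u_*|_{\tau-3}\le c_1/4$. As $\Gamma\mathbf u_*=0$, the contraction principle applies to \eqref{volt2}.

The system \eqref{hodo} determines recursively all Taylor coefficients at $w_0$ from $\mathbf u^0$. Hence the solution of \eqref{volt2} continues the local one, and \eqref{ident} holds near $\zeta=0$.

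\smallskip\noindent
\emph{Step 3: return to the variable $r$.} From now on all norms are those of $\cA_{\tau-4}$, in which $H(w,\mathbf u)$ is bounded. The third component of \eqref{volt2} gives $\|I\|\le C|w|$. The first equation of \eqref{hodo} then shows that $X$ has a limit $z$ as $\Re\zeta\to\infty$, and that
\begin{equation}\label{Xexp}
X=z+\frac{w}{i\sqrt{g/2}}+O(|w|^2).
\end{equation}
For $g=1$ and real $\zeta\ge0$ we have $\Theta=0$ and $X=is$, where $P(s)=1/w$. So $z=is_*$ in this case, and the Schwarz lemma gives $\|z-is_*\|\le C\epsilon$ in general.

For small $y$ with $\Im y<0$, define $\zeta_y$ by $w_0e^{-\zeta_y}=iy/\sqrt2$ and $|\Im\zeta_y|<\pi/2$. By \eqref{Xexp}, for $\kappa\in\cA_{\tau-4}$ with $\|\kappa\|\le1/2$,
\[
X(\zeta_y+\kappa)-z=y\,g^{-1/2}e^{-\kappa}\bigl(1+\mathcal R(y,\kappa)\bigr),\qquad \|\mathcal R\|\le C|y|,
\]
where $\mathcal R$ is holomorphic. We solve $X(\zeta_y+\kappa)=z+y$ in the form
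\[
\kappa=-\tfrac12\log g+\log\bigl(1+\mathcal R(y,\kappa)\bigr).
\]
By Cauchy's estimates there is a fixed $\eta_1\in(0,s_*/2)$ such that this is a contraction on $\|\kappa\|\le1/4$ for $|y|<\eta_1$. Its solution satisfies $\|\kappa(y)\|\le C(\epsilon+|y|)$. Define
\[
\Phi^{\rm in}(y):=c_*y^{-1}e^{\kappa}(e^{i\Theta},e^{-i\Theta}),\qquad \Theta=\Theta(\zeta_y+\kappa(y)).
\]
This is the right-hand side of \eqref{ident} at $\zeta=\zeta_y+\kappa(y)$. It satisfies $\|\Phi^{\rm in}\|\le C/|y|$, and $\Phi^{\rm in}=c_*y^{-1}\one+O(1)$ when $g=1$.

\smallskip\noindent
\emph{Step 4: gluing.} Apply Step 1 with $\eta<\min\{\eta_1/4,s_*-s_0\}$. For small $\epsilon$, the function $\Phi^{\rm out}(t,y):=U(t,z(t)+y)$ is defined for $y\in\Pi$, $|y|>\eta_1/3$, and is $O(e^{-\nu|y|})$.

Let $y_1:=-i\eta_1/2$, and let $\zeta_1$ be the value of $\zeta_{y_1}+\kappa(y_1)$ for $g=1$. It is real and positive. For $g=1$, $X$ maps $[0,\zeta_1]$ onto the segment $[is_0,is_*+y_1]$. Thus, for small $\epsilon$, $X(t,\zeta)$ stays in the domain of $U$ for $\zeta$ in a fixed neighbourhood of $[0,\zeta_1]$. The identity \eqref{ident} holds there by analytic continuation.

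It follows that $\Phi^{\rm in}=\Phi^{\rm out}$ near $y_1$, and hence on the half-annulus $\eta_1/3<|y|<\eta_1$, $\Im y<0$. The two functions define $\Phi$ on $\Pi$, and the equation holds throughout by analytic continuation. This proves \eqref{Phi1}. Finally, the Schwarz lemma in $g$ shows that $\Phi$ differs from its value at $g=1$ by at most $C\epsilon(1+|y|^{-1})$. This gives \eqref{Phi2}.
\end{proof}

\section{A priori bounds and solvability for the linearized equation}\label{s4}

In this section $g$ is real and $\epsilon:=\|g-1\|_{20}$ is small. Then \eqref{Phi1} and \eqref{Phi2} hold in $\cA_{16}$, and $\|z'\|_{15}\le C\epsilon$. For real $\kappa$ we also have
\begin{equation}\label{expz}
\|e^{i\kappa z}\|_{15}\le e^{2s_*|\kappa|},\qquad \|e^{i\kappa z}-e^{-\kappa s_*}\|_{15}\le C\epsilon\, e^{2s_*|\kappa|}.
\end{equation}
Let $n>0$ be large, and put $k:=k_n$ and $\epsilon_n:=\epsilon+k^{-1/2}$. The symbol $o(1)$ denotes a quantity that tends to zero as $\epsilon_n\to0$, uniformly in all other parameters. We work on the moving line
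\[
r=z(t)+y,\qquad y=x-i\ell/k,\qquad x\in\RR,
\]
where the constant $\ell\ge1$ will be fixed in Lemma \ref{test}.

Let $\dot g\in\cA_5$, and let a dot denote the derivative with respect to $g$ in the direction $\dot g$. Define
\[
W:=r^b(\dot\Phi-\dot z\,\Phi_y),
\]
which is $r^b$ times the derivative of $\Phi(t,r-z(t))$ at fixed $r$. Proposition \ref{sing} with $\tau=5$ and Cauchy's estimates in $g$ and $y$ give
\begin{equation}\label{W}
\|W\|_1+k^{-1}\|W_y\|_1\le Ck^2(1+|x|)e^{-\nu|x|}\|\dot g\|_5 .
\end{equation}
Differentiating \eqref{mod}, we find
\begin{equation}\label{LW}
\mathcal LW:=i\sigma_3(W_t-z'W_y)+W_{yy}-W+\mathcal PW=r^b\bigl(S_{\dot a}-\dot gN(\Phi)\bigr),
\end{equation}
where $\mathcal P:=gN'(\Phi)-b(b-1)r^{-2}$.

We shall test \eqref{LW} against functions
\[
\Xi=e^{in\omega t+i\vartheta kz(t)}\xi(t,y),\qquad \vartheta\in\{0,1\}.
\]
The choice $\vartheta=0$ leads to uniqueness and $\vartheta=1$ to existence. The transpose of $\mathcal L$ for the bilinear pairing $\iint\Xi\cdot W\,dx\,dt$ satisfies
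\[
\mathcal L^\top\Xi=e^{in\omega t+i\vartheta kz}(\mathcal D+\mathcal B)\xi,
\]
where
\[
\mathcal D:=\partial_y^2-1+\sigma_3(n\omega-i\partial_t),\qquad
\mathcal B\xi:=\mathcal P^\top\xi+z'\sigma_3(\vartheta k\xi+i\xi_y).
\]
The model for $\xi$ near the singularity is
\begin{equation}\label{inner}
\xi_*(\zeta):=e^{i\zeta}\Bigl(1+\frac{2i}{\zeta}-\frac1{\zeta^2},\ -\frac1{\zeta^2}\Bigr).
\end{equation}
Direct substitution shows that
\begin{equation}\label{innereq}
\xi_*''+\sigma_3\xi_*-\frac2{\zeta^2}\begin{pmatrix}2&1\\1&2\end{pmatrix}\xi_*=0 .
\end{equation}
Closing the contour in the upper half-plane, we also get
\begin{equation}\label{res}
\int_{\RR-i\ell}\frac{\xi_*(\zeta)\cdot\one}{\zeta^3}\,d\zeta=2\pi i\Bigl(-\frac12+\frac13-\frac1{12}\Bigr)=-\frac{\pi i}2\ne0 .
\end{equation}
Let $\pi_n$ be the projection onto the harmonics $|m|\le n/2$.

\begin{Lem}\label{test}
One can fix $\ell$ so that, for small $\epsilon_n$ and $\vartheta\in\{0,1\}$, the equation $(\mathcal D+\pi_n\mathcal B)\xi=0$ has a solution $\xi=\xi_*(ky)+\xi^\sharp$ with
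\[
\|\xi^\sharp\|_{15}+k^{-1}\|\xi^\sharp_y\|_{15}\le C\epsilon_ne^{\nu|x|/2}.
\]
For $g=1$ this solution does not depend on $t$.
\end{Lem}

\begin{proof}
Let $\mathcal X$ be the space of $C^1$ functions of $x$ with harmonics $|m|\le n/2$, with norm $\sup_xe^{-\nu|x|/2}(\|\xi\|_{15}+k^{-1}\|\xi_y\|_{15})$. On the $m$-th harmonic,
\[
\mathcal D=\diag(\partial_x^2+\kappa_1^2,\ \partial_x^2-\kappa_2^2),\qquad \kappa_1=k_{n-m},\quad \kappa_2=(k_{n-m}^2+2)^{1/2}.
\]
Both $\kappa_1$ and $\kappa_2$ are comparable to $k$. Define a right inverse $\mathcal G$ on the two components by
\[
\int_0^x\frac{\sin\kappa_1(x-x')}{\kappa_1}f(x')\,dx',\qquad -\int_\RR\frac{e^{-\kappa_2|x-x'|}}{2\kappa_2}f(x')\,dx' .
\]
Suppose that $\|f(x)\|_{15}\le(F_1(x)+F_2)e^{\nu|x|/2}$, with $F_1\in L^1(\RR)$ non-negative and $F_2\ge0$ constant. These formulas give
\begin{equation}\label{green}
\|\mathcal G\pi_nf\|_{\mathcal X}\le Ck^{-1}(\|F_1\|_{L^1}+F_2).
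\end{equation}
Now $\|\mathcal P\|_{15}\le C(1+|y|^{-2})$ and $\int|y|^{-2}dx=\pi k/\ell$. So $\mathcal G\pi_n\mathcal B$ has norm at most $C(\ell^{-1}+k^{-1}+\epsilon)$ on $\mathcal X$, with $C$ independent of $\ell$. Fix $\ell$ so that this norm is at most $1/2$ for small $\epsilon_n$.

By \eqref{innereq}, \eqref{Phi2} and $c_*^2=-2$, the residual $f:=(\mathcal D+\mathcal B)\xi_*(ky)$ satisfies
\[
\|f\|_{15}\le C(1+|y|^{-1}+\epsilon|y|^{-2}+\epsilon k)\le C\epsilon_n(|y|^{-2}+k).
\]
By \eqref{green}, the function $\xi^\sharp:=-(\mathrm{Id}+\mathcal G\pi_n\mathcal B)^{-1}\mathcal G\pi_nf$ has the required properties.
\end{proof}

\begin{Lem}\label{identity}
There are constants $\beta_*,\mu_*\ne0$ such that, for small $\epsilon_n$, $\vartheta\in\{0,1\}$ and all $\dot g\in\cA_5$,
\begin{equation}\label{key}
k^2\bigl[e^{i\vartheta kz}\beta_n\dot g\bigr]_n=\Bigl[e^{i\vartheta kz}\int_\RR\xi\cdot r^bS_{\dot a}\,dx\Bigr]_n+\mathcal E_n .
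\end{equation}
Here $\beta_n(t)$ does not depend on $\dot g$, and
\[
\|\beta_n-\beta_*\|_{15}\le C\epsilon_n,\qquad |\mathcal E_n|\le C\|\dot g\|_5/\varpi_7(n),\qquad \mathcal E_n=0\ \text{ if }g=1 .
\]
If $\vartheta=1$, the first term on the right of \eqref{key} is $\sum_{m\in\cH\cup\{0\}}M_{nm}\dot a_m$, where
\begin{equation}\label{M}
|M_{nm}-\mu_*\delta_{nm}|\le o(1)/\varpi_{14}(n-m).
\end{equation}
\end{Lem}

\begin{proof}
Multiply \eqref{LW} by $\Xi$, integrate in $x$ and average in $t$. By \eqref{W} and Lemma \ref{test}, integration by parts produces no boundary terms. We obtain \eqref{key} with
\[
\beta_n:=k^{-2}\int\xi\cdot r^bN(\Phi)\,dx,\qquad
\mathcal E_n:=-\Bigl[e^{i\vartheta kz}\int\bigl((\mathrm{Id}-\pi_n)\mathcal B\xi\bigr)\cdot W\,dx\Bigr]_n .
\]
For $g=1$ the function $\mathcal B\xi$ is independent of $t$, so $\mathcal E_n=0$. In general,
\[
\|(\mathrm{Id}-\pi_n)\mathcal B\xi\|_0\le Ck^2e^{-15(n/2)^{3/4}}e^{\nu|x|/2},\qquad 15\cdot2^{-3/4}>8 .
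\]
Hence $|\mathcal E_n|\le Ck^4e^{2s_*k}e^{-\rho n-8n^{3/4}}\|\dot g\|_5$, which implies the stated bound.

From \eqref{Phi1} and \eqref{Phi2} we get
\begin{gather*}
\|r^bN(\Phi)\|_{15}\le C|y|^{-3}e^{-\nu|x|},\\
\|r^bN(\Phi)-(is_*)^bc_*^3y^{-3}\one\|_{15}\le C(|y|^{-2}+\epsilon|y|^{-3}).
\end{gather*}
Since $\int|y|^{-3}dx\le Ck^2$, Lemma \ref{test} and \eqref{res} give the estimate for $\beta_n$, with $\beta_*:=-\frac{\pi i}2(is_*)^bc_*^3$.

For the last assertion write $r^b\bchi_{m\omega}(r)=e^{-ik_mr}\widehat\chi_m(r)$. By \eqref{bessel}, in the strip $s_*/4<\Im r<2s_*$ we have $|\widehat\chi_m|\le Ce^{-(\Re r)^2/2}$, uniformly in $m$. Moreover $\widehat\chi_n\to(c\,e^{-r^2},0)$ locally uniformly there as $n\to+\infty$, with $c\ne0$. Now
\[
M_{nm}=\bigl[e^{i(k_n-k_m)z}\mu_{nm}\bigr]_{n-m},\qquad \mu_{nm}(t):=\int e^{-ik_my}\,\xi\cdot\widehat\chi_m(z+y)\,dx,
\]
and $|e^{-ik_my}|\le1$. Replacing $(\xi,z)$ by $(\xi_*(ky),is_*)$ turns $\mu_{nm}$ into a constant $\mu^0_{nm}$, with
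\[
|\mu^0_{nm}|\le C,\qquad \|\mu_{nm}-\mu^0_{nm}\|_{15}\le C\epsilon_n .
\]
By dominated convergence, $\mu^0_{nn}\to\mu_*:=c\sqrt\pi$. Finally, $|k_n-k_m|\le(\omega|n-m|)^{1/2}$, so \eqref{expz} yields
\[
|M_{nm}-\mu^0_{nn}\delta_{nm}|\le C\epsilon_n\,e^{C|n-m|^{1/2}}/\varpi_{15}(n-m).
\]
This proves \eqref{M}.
\end{proof}

Take $g=1$, $\vartheta=1$ and $\dot g=e^{-in\omega t}$ in \eqref{key}. By \eqref{DA1},
\begin{equation}\label{gamma}
d_n:=\gamma(n\omega)\,k_n^{-2}e^{s_*k_n}\longrightarrow\beta_*/\mu_*\ne0\qquad\text{as }n\to+\infty .
\end{equation}
In particular $\gamma\not\equiv0$, so $\gamma$ has at most countably many zeros in $(1,\infty)$. We can now define the exceptional set of Theorem \ref{main}:
\[
\cN:=\cN_0\cup\{E/n:\ E>1,\ \gamma(E)=0,\ n\ge1\}.
\]

\begin{Pro}\label{inverse}
Let $\omega\notin\cN$. There are $\delta,C>0$, independent of $\rho$, such that the following holds for real $g$ with $\|g-1\|_{20}\le\delta$.
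\begin{description}
\item[(i)] Every real high $\dot g\in\cA_{20}$ satisfies $\|\dot g\|_5\le C\|DA(g)\dot g\|_7$.
\item[(ii)] For every real high $f\in\cA_6$ there is a real high $\dot g\in\cA_5$ with $DA(g)\dot g=f$ and $\|\dot g\|_5\le C\|f\|_6$.
\end{description}
\end{Pro}

\begin{proof}
We use two observations. First, a matrix whose entries are bounded by $\eta/\varpi_{14}(n-m)$ has norm at most $C\eta$ on $\cA_5$ and on $\cA_6$. Second, Cauchy's estimates and Proposition \ref{LS} give
\begin{equation}\label{crude}
\|(DA(g)-DA(1))\dot g\|_5\le C\epsilon\|\dot g\|_5,\qquad |\dot a_0|\le C\|\dot g\|_5 .
\end{equation}
We shall apply \eqref{key} for $n\ge n_0$, with $n_0$ large, and \eqref{crude} for the remaining positive $n\in\cH$. Negative harmonics follow by conjugation.

(i) Take $\vartheta=0$. By \eqref{S} and Lemma \ref{test}, the integral in \eqref{key} has norm at most $C\|\dot a\|_7$ in $\cA_6$. Hence, for $n\ge n_0$,
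\[
|\beta_*||\dot g_n|\le C\epsilon_n\sum_m\frac{|\dot g_m|}{\varpi_{15}(n-m)}+C\,\frac{\|DA(g)\dot g\|_7+\|\dot g\|_5}{\varpi_6(n)} .
\]
Multiply by $\varpi_5(n)$ and sum. For a fixed large $n_0$ and small $\epsilon$,
\[
\sum_{|n|\ge n_0}\varpi_5(n)|\dot g_n|\le\tfrac12\|\dot g\|_5+C\|DA(g)\dot g\|_7 .
\]
The finitely many numbers $\gamma(|n|\omega)$ with $n\in\cH$, $|n|<n_0$, are not zero. By \eqref{DA1} and \eqref{crude}, the remaining harmonics therefore contribute at most $C\|DA(g)\dot g\|_5+C\epsilon\|\dot g\|_5$. This proves (i) for small $\epsilon$.

(ii) For a real high function $c\in\cA_6$ define
\[
G_gc:=2\Re\sum_{m\in\cH,\ m>0}c_mk_m^{-2}e^{-ik_mz(t)}e^{-im\omega t}.
\]
Let $\dot g$ be the high part of $G_gc$. The function $G_1c$ is high, so \eqref{expz} gives
\begin{equation}\label{G}
\|G_gc\|_5\le C\|c\|_6,\qquad \|\dot g-G_1c\|_5\le C\epsilon\|c\|_6 .
\end{equation}
The operator $\mathsf D:=DA(1)G_1$ multiplies $c_n$ by $d_{|n|}$. By \eqref{gamma} and the definition of $\cN$, it is an isomorphism of the real high functions in $\cA_6$. By a Neumann series it suffices to prove that, for any $\eta>0$ and all small enough $\epsilon$,
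\begin{equation}\label{goal}
\|DA(g)\dot g-\mathsf Dc\|_6\le C\eta\|c\|_6,
\end{equation}
with $C$ independent of $\eta$.

Take $\vartheta=1$ in \eqref{key}. The low part of $G_gc$ has norm at most $C\|c\|_6$ in $\cA_{15}$. So replacing $\dot g$ by $G_gc$ on the left of \eqref{key} causes an error $O(\|c\|_6/\varpi_7(n))$. After this replacement, the coefficient of $c_m$ on the left is
\[
\frac{k_n^2}{k_m^2}\bigl[e^{i(k_n-k_m)z}\beta_n\bigr]_{n-m}\quad(m>0),\qquad
\frac{k_n^2}{k_m^2}\bigl[e^{ik_nz+ik_m\overline z}\beta_n\bigr]_{n-m}\quad(m<0).
\]
We have $k_n^2/k_m^2\le C(1+|n-m|)$, and $k_n+k_m\le C|n-m|^{1/2}$ for $m<0$. As in the proof of \eqref{M}, the coefficient differs from $\beta_*\delta_{nm}$ by at most $C\epsilon_n/\varpi_{14}(n-m)$.

Together with \eqref{M} and \eqref{gamma}, this gives, for $n_0$ large, $\epsilon$ small and $n\ge n_0$,
\begin{equation}\label{tail}
\dot a_n-d_nc_n=\sum_m(e_{nm}\dot a_m+e'_{nm}c_m)+\mathcal E_n',
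\end{equation}
where
\[
|e_{nm}|+|e'_{nm}|\le\frac{\eta}{\varpi_{14}(n-m)},\qquad \sum_{n\ge n_0}\varpi_6(n)|\mathcal E_n'|\le\eta\|c\|_6 .
\]
Fix $n_0$. By \eqref{crude} and \eqref{G} we have $|\dot a_0|\le C\|c\|_6$ and, after decreasing $\epsilon$,
\begin{equation}\label{head}
\sum_{n\in\cH,\ |n|<n_0}\varpi_6(n)|\dot a_n-d_{|n|}c_n|\le C(n_0)\,\epsilon\|c\|_6\le\eta\|c\|_6 .
\end{equation}

Regard \eqref{tail} and its conjugate as an equation for $(\dot a_n)_{|n|\ge n_0}$. For small $\eta$ it is a contraction both in $\cA_5$ and in $\cA_6$. We know that $\dot a\in\cA_5$, so $\dot a\in\cA_6$ and $\|\dot a\|_6\le C\|c\|_6$. Substituting this bound in \eqref{tail} and adding \eqref{head} gives \eqref{goal}.
\end{proof}

\section{Proof of the main results}\label{s5}

We restore the index $\rho$. The loss in the index $\tau$ in Proposition \ref{inverse} is recovered from the elementary inequality
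\begin{equation}\label{smooth}
\|f\|_{\rho-\theta,20}\le e^{C\theta^{-3}}\|f\|_{\rho,0},\qquad 0<\theta\le\rho .
\end{equation}
Below, $K_l$ stands for $e^{C(l+1)^6}$, where $C>0$ may change from line to line. Since $K:=\prod_{l\ge0}K_l^{2^{-l-1}}$ is finite, non-negative sequences satisfy
\begin{equation}\label{quad}
x_{l+1}\le K_lx_l^2\ \text{ for }l<l_0\quad\Longrightarrow\quad x_{l_0}\le(Kx_0)^{2^{l_0}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Put $\rho_l:=\rho_*(1+1/(l+1))$ and $g^{(0)}:=1+p$. Suppose that $g^{(l)}$ is real and $\|g^{(l)}-1\|_{\rho_l,20}$ is small. By Proposition \ref{inverse}(ii) there is a real high $q^{(l)}$ with
\[
DA(g^{(l)})q^{(l)}=-A(g^{(l)}).
\]
Set $g^{(l+1)}:=g^{(l)}+q^{(l)}$ and $x_l:=\|A(g^{(l)})\|_{\rho_l,20}$. By Proposition \ref{LS}, the second derivative of $A$ is bounded near $1$, uniformly in $\rho$. So \eqref{smooth} and Taylor's formula give
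\[
\|q^{(l)}\|_{\rho_{l+1},20}\le K_lx_l,\qquad x_{l+1}\le K_lx_l^2,
\]
as long as the iterates stay close to $1$.

We have $A(1)=0$ and $DA(1)p=0$, and all norms on low functions are equivalent. Hence $x_0\le C\|p\|_{\rho_*,0}^2$. For small $p$, \eqref{quad} gives $\sum_lK_lx_l\le Cx_0$. By induction, the iterates do stay close to $1$. They converge in $\|\cdot\|_{\rho_*,20}$ to $g=1+p+q$, where $q$ is real and high, $A(g)=0$, and
\begin{equation}\label{q}
\|q\|_{\rho_*,20}\le C\|A(1+p)\|_{2\rho_*,20}\le C\|p\|^2_{\rho_*,0}.
\end{equation}
Proposition \ref{LS} provides the breather and the estimate for $\phi$.

\emph{Uniqueness.} Let $g=1+p+q$ and $\widehat g=1+p+\widehat q$ both have the stated property. By the remark after Proposition \ref{LS}, $A(g)=A(\widehat g)=0$, and each breather is determined up to a phase by its coefficient. By \eqref{smooth}, both $g$ and $\widehat g$ are close to $1$ in $\|\cdot\|_{\rho_*/2,20}$.

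Put $x_l:=\|\widehat q-q\|_{\rho_l/4,20}$. By \eqref{smooth}, Proposition \ref{inverse}(i) and Taylor's formula,
\[
x_{l+1}\le K_l\|DA(g)(\widehat q-q)\|_{\rho_l/4,7}\le K_lx_l^2 .
\]
If $\delta_2$ is small, then $Kx_0<1$, and \eqref{quad} gives $x_l\to0$. Thus $\widehat q=q$. Finally we decrease $\delta_1$ so that the solution constructed above satisfies the bounds involving $\delta_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) Expand the solution of \eqref{mod} with $g=1+\varepsilon p_0$ in powers of $\varepsilon$. By induction, the coefficient of $\varepsilon^l$ contains only harmonics $|n|\le lD$, so it is low for $l<m$. Hence $\|A(1+\varepsilon p_0)\|_{2\rho_*,20}=O(\varepsilon^m)$, and \eqref{q} gives $q=O(\varepsilon^m)$.

Suppose that $R:=|\psi|$ were independent of $t$. By the continuity equation the radial current would vanish. On the maximal interval $[0,r_1)$ where $R>0$ we would have $\psi=e^{i\theta(t)}R(r)$ and $\theta'(t)-g(t)R^2=\Delta R/R$. As $g$ is not constant, $R$ would be constant on this interval. This contradicts its continuity and decay.

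(ii) If $\omega>1$, the low functions are the constants. For constant $p$, the choice $q=0$, $\phi=(1+p)^{-1/2}Q$ gives a breather. By Theorem \ref{main} no other small $q$ does.
\end{proof}

\section{Return to the indefinite singular equation}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{main} with $p=-\varepsilon\widetilde h/(2u_*^2\|Q\|_{L^4}^4)$, and let
\[
E(t):=\tfrac12\|\nabla\psi\|_{L^2}^2-\tfrac14g(t)\|\psi\|_{L^4}^4 .
\]
In dimension two the virial and energy identities read
\[
(u^2)''=16E,\qquad E'=-\tfrac14g'\|\psi\|_{L^4}^4 .
\]
The function $h:=u^3u''=\frac12u^2(u^2)''-\frac14((u^2)')^2$ therefore satisfies
\[
h'=-2u^2\|\psi\|_{L^4}^4\,g'=\varepsilon\widetilde h'+O(\varepsilon^2).
\]
Integration by parts gives $\overline h=-\frac3T\int_0^Tu^2u'^2\,dt$, which is $O(\varepsilon^2)$ because $u'=O(\varepsilon)$. So $h=\varepsilon\widetilde h+O(\varepsilon^2)$. It follows that $u'$ equals $\varepsilon u_*^{-3}$ times the mean-zero primitive of $\widetilde h$, up to $O(\varepsilon^2)$. This gives the expansion of $\overline h$.

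Finally, $E$ has mean zero and is not constant, so $E(t_0)<0$ for some $t_0$. If $g$ is frozen at that time, then $(u^2)''=16E(t_0)<0$ for as long as the solution exists. This forces blow-up in finite time \cite{Gl}.
\end{proof}

The expansion of $\overline h$ agrees with \cite{GZ}. The branch of solutions found there for $h=-\beta^2+\beta\widetilde h$ starts from $u^{\lambda+1}=\lambda\alpha$, which for $\lambda=3$ is $u^4=3\alpha$.

\section{Appendix: Proofs of two auxiliary lemmas}\label{s7}

We use the following classical facts \cite{W1,W2,Kw}.
\begin{itemize}
\item $Q$ is smooth and strictly decreasing, and $Q$ and its derivatives are $O(e^{-r})$.
\item $L_-:=-\Delta+1-Q^2$ is non-negative, and its kernel is spanned by $Q$. The operator $L_+:=-\Delta+1-3Q^2$ has no non-zero radial function in its kernel.
\item The maximizers of $\|f\|_{L^4}^4\|\nabla f\|_{L^2}^{-d}\|f\|_{L^2}^{d-4}$ in $H^1(\RR^d)$ are the functions $cQ(\mu|x-x_0|)$, with $c\in\CC\setminus\{0\}$, $\mu>0$ and $x_0\in\RR^d$.
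\end{itemize}

\begin{proof}[Proof of Lemma \ref{linear}]
\emph{The free problem.} For $E\ne1$ let $k:=|E-1|^{1/2}$. A radial Green function of $\Delta+E-1$, with respect to $ds$, is
\[
G_E(r,s)=k^{2b-1}j_1(k\min\{r,s\})\,j_2(k\max\{r,s\})\,s^{2b}.
\]
For $E>1$ we take $j_1=j$, and $j_2(\zeta)=\sin\zeta$, $\frac\pi2Y_0(\zeta)$, $-\cos\zeta/\zeta$ for $d=1,2,3$. For $E<1$ we take $j_1(\zeta)=j(i\zeta)$, and $j_2(\zeta)=-e^{-\zeta}$, $-K_0(\zeta)$, $-e^{-\zeta}/\zeta$. For $\zeta>0$ one has $|j_2|\le C\zeta^{-b}$ in the first case and $|j_2|\le C\zeta^{-b}e^{-\zeta}$ in the second. Since $s/(1+ks)$ is increasing,
\[
|G_E(r,s)|\le Ck^{b-1}(1+kr)^{-b}s^b,
\]
with an additional factor $e^{-k|r-s|}$ if $E<1$.

For $E<1-\nu^2$ put $R_Ef:=G_Ef$. For $E>1$ put
\[
\Lambda_Ef:=k^b\int_0^\infty j(kr)f(r)r^{2b}dr,\qquad R_Ef:=G_E\bigl(f-(\Lambda_Ef)\chi_E\bigr).
\]
Note that $\Lambda_E\chi_E=1$. For $k$ bounded away from zero, $|\Lambda_Ef|\le C\|f\|_Z$ and $\|\chi_E\|_Z\le C$. The function $f-(\Lambda_Ef)\chi_E$ is annihilated by $\Lambda_E$. So for $r\ge1$ its integral against $j(ks)s^{2b}$ over $(0,r)$ can be replaced by minus the integral over $(r,\infty)$. In both cases we obtain
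\[
|R_Ef(r)|\le Ck^{b-1}(1+kr)^{-b}e^{-\nu r}\|f\|_Z .
\]
As $b\le1$, it follows that
\begin{equation}\label{R}
\|R_E\|_{Z\to Y}\le C,\qquad \|Q^2R_E\|_{Z\to Z}\le C/k .
\end{equation}
The image of the unit ball under $R_E$ is equicontinuous on compact subsets of $(0,\infty)$. Hence $Q^2R_E$ is compact on $Z$.

For $E>1$, the equation $(\Delta+k^2)u=f+a\chi_E$ with $u\in Y$ is equivalent to $a=-\Lambda_Ef$ and $u=R_Ef$. To see this, test the equation with $j(kr)$, and note that $j(kr)\notin Y$. Let $\mathbf R_E:=\diag(R_E,R_{-E})$. For $E\ne0$, problem \eqref{lin} is then equivalent to
\[
V=\mathbf R_Ef,\qquad (\mathrm{Id}+\cW\mathbf R_E)f=-F,
\]
with $a=-\Lambda_Ef^1$ if $E>1$. By \eqref{R} this has a unique solution, with a uniform bound, when $|E|$ is large. It remains to prove injectivity at $E=0$ and for all other $E$ outside a countable set. Exchanging the components, we may assume $E\ge0$.

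\emph{The case $E>1$.} Because of the exponential weights, $\cW\mathbf R_E$ and $\Lambda_E$ are holomorphic in a connected complex neighbourhood of $(1,\infty)$. By the analytic Fredholm theorem, $(\mathrm{Id}+\cW\mathbf R_E)^{-1}$ is meromorphic there, and so is $\gamma$. For $F=0$ or $F=Q^3\one$, any solution $f$ is $O(Q^2)$. So neither the poles nor $\gamma$ depend on $\nu$.

\emph{The case $0<E<1$.} A non-trivial solution with $F=0$ can be taken real. The functions $\xi:=V^1+V^2$ and $\eta:=V^1-V^2$ belong to $H^2$ and satisfy $L_+\xi=E\eta$ and $L_-\eta=E\xi$. Then $\langle L_-\eta,\eta\rangle>0$, since otherwise $\xi=\eta=0$. Let $\widehat\eta$ correspond to another value $\widehat E\in(0,1)$. Then
\[
E^2\langle\eta,L_-\widehat\eta\rangle=\langle L_+L_-\eta,L_-\widehat\eta\rangle=\widehat E^2\langle L_-\eta,\widehat\eta\rangle .
\]
So the non-zero vectors $L_-^{1/2}\eta$ are mutually orthogonal, and there are only countably many such $E$.

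\emph{The case $E=0$.} The map
\[
(f,a)\mapsto\Bigl((\mathrm{Id}+\cW\mathbf R_0)f-a\bchi_0,\ \int(V^1-V^2)Q\Bigr),\qquad V=\mathbf R_0f,
\]
is a compact perturbation of the identity on $Z^2\times\CC$. An element of its kernel satisfies $L_+\xi=0$ and $L_-\eta=-2iae^{-r^2}$. Thus $\xi=0$, and testing with $Q$ gives $a=0$. The side condition then gives $\eta=0$.

We take for $\cN_0$ the set of quotients $E/n$, $n\ge1$, where $E$ is $1$ or one of the exceptional values found above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ground}]
\emph{The imaginary axis.} Picard's iteration shows that $Q$ is even and holomorphic near $0$. The function $P$ solves
\[
P''+2bs^{-1}P'=f(P):=P^3-P,\qquad P(0)=Q(0)>1,\quad P'(0)=0 .
\]
Since $s^{2b}P'=\int_0^ss'^{\,2b}f(P)\,ds'$, the function $P$ is strictly increasing and $P'\le sf(P)/d$. Thus $f(P)/d\le P''\le f(P)$. So $P$ blows up at a finite $s_*$, and $P'=O(P^2)$. Then $P''=P^3(1+o(1))$, which gives $P'/P^2\to1/\sqrt2$ and $(s_*-s)P\to\sqrt2$.

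\emph{The open strip.} We first show that $\widehat Q\ge0$, by a symmetrization in Fourier space (compare \cite{LS}). The inverse Fourier transform $Q^\sharp$ of $|\widehat Q|$ has the same $L^2$ and $\dot H^1$ norms as $Q$. Its $L^4$ norm is not smaller, because $\|f\|_{L^4}^2$ is a multiple of $\|\widehat f*\widehat f\|_{L^2}$. So $Q^\sharp=cQ(\mu|x-x_0|)$, with $|c|=\mu=1$. Since $Q^\sharp(0)=\max|Q^\sharp|$, we conclude that $Q^\sharp=Q$.

Restricting to a line, $Q(r)=\int_\RR e^{ir\xi}\,dm(\xi)$ for a positive even finite measure $m$. We now use \cite[Theorem 7.1.1]{Lu}. It states that a characteristic function which is holomorphic near $0$ is holomorphic, and given by its integral, in a horizontal strip whose purely imaginary boundary points are singular. In our case this strip is $|\Im r|<s_*$.

For large real $x$ the Cauchy data of $Q$ at $x$ are $O(e^{-x})$. The differential equation therefore extends $Q$, with the same bound, to the disc $|r-x|<3s_*$.

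\emph{The boundary.} Fix a real $x\ne0$. We claim that
\begin{equation}\label{strict}
\limsup_{s\uparrow s_*}|Q(x+is)|/P(s)<1 .
\end{equation}
Each $\varphi_s:=Q(\cdot+is)/P(s)$ is the characteristic function of a probability measure. Hence $1-|\varphi_s(2x)|^2\le4(1-|\varphi_s(x)|^2)$. If $|\varphi_s(x)|\to1$ along a sequence $s\uparrow s_*$, the same holds at $2^lx$ for every $l$. For large $l$ this contradicts the boundedness of $Q(2^lx+is)$. This proves \eqref{strict}.

The function $v(s):=(x+is)^bQ(x+is)$ satisfies $v''=(Q(x+is)^2+O(1))v$. By \eqref{strict} there is $\kappa\in(0,1)$ such that
\[
|v''|\le\kappa(\kappa+1)(s_*-s)^{-2}|v|\qquad\text{near }s_* .
\]
Comparison with a large multiple of $(s_*-s)^{-\kappa}$ gives $|v|\le C(s_*-s)^{-\kappa}$. Inserting this in the equation, we get
\[
|v(s)|\le C+C\int_{s_*/2}^s(s_*-s')^{1-2\kappa}|v(s')|\,ds' .
\]
By Gronwall's inequality $v$ is bounded. Then $v''$ is bounded, and $v$ and $v'$ have limits at $s_*$. Cauchy's existence theorem continues $Q$ holomorphically to a disc centred at $x+is_*$. The lower boundary follows by evenness.
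\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACKM} F. Kh. Abdullaev, J. G. Caputo, R. A. Kraenkel, B. A. Malomed, Controlling collapse in Bose--Einstein condensates by temporal modulation of the scattering length, Phys. Rev. A 67 (2003), 013605.
\bibitem{BT} J. L. Bravo, P. J. Torres, Periodic solutions of a singular equation with indefinite weight, Adv. Nonlinear Stud. 10 (2010), 927--938.
\bibitem{Ca} A. Cagnetta, A uniqueness result for two-step indefinite $p$-Laplacian equations, arXiv:2610.06068.
\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, Evolution of a model quantum system under time periodic forcing: conditions for complete ionization, Comm. Math. Phys. 221 (2001), 1--26.
\bibitem{CKP} S. Cuccagna, E. Kirr, D. Pelinovsky, Parametric resonance of ground states in the nonlinear Schr\"odinger equation, J. Differential Equations 220 (2006), 85--120.
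\bibitem{De} J. Denzler, Nonpersistence of breather families for the perturbed sine Gordon equation, Comm. Math. Phys. 158 (1993), 397--430.
\bibitem{Gl} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18 (1977), 1794--1797.
\bibitem{GZ} J. Godoy, M. Zamora, Periodic solutions for indefinite singular equations with applications to the weak case, arXiv:1707.04513.
\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara, C. Zeng, On small breathers of nonlinear Klein--Gordon equations via exponentially small homoclinic splitting, arXiv:2107.14566.
\bibitem{HZ} R. Hakl, M. Zamora, Periodic solutions to second-order indefinite singular equations, J. Differential Equations 263 (2017), 451--469.
\bibitem{IMW} A. Itin, T. Morishita, S. Watanabe, Dynamical stabilization of matter-wave solitons revisited, arXiv:cond-mat/0506472.
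\bibitem{Ka} D. J. Kaup, Perturbation theory for solitons in optical fibers, Phys. Rev. A 42 (1990), 5689--5694.
\bibitem{KL} S. Kichenassamy, W. Littman, Blow-up surfaces for nonlinear wave equations, I, Comm. Partial Differential Equations 18 (1993), 431--452.
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\RR^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LS} E. Lenzmann, J. Sok, A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order, Int. Math. Res. Not. (2021).
\bibitem{Lu} E. Lukacs, Characteristic Functions, 2nd ed., Griffin, London, 1970.
\bibitem{MPT} G. D. Montesinos, V. M. P\'erez-Garc\'ia, P. J. Torres, Stabilization of solitons of the multidimensional nonlinear Schr\"odinger equation: matter-wave breathers, Physica D 191 (2004), 193--210.
\bibitem{Mo} J. Moser, Convergent series expansions for quasi-periodic motions, Math. Ann. 169 (1967), 136--176.
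\bibitem{SU} H. Saito, M. Ueda, Dynamically stabilized bright solitons in a two-dimensional Bose--Einstein condensate, Phys. Rev. Lett. 90 (2003), 040403.
\bibitem{SK} H. Segur, M. D. Kruskal, Nonexistence of small-amplitude breather solutions in $\phi^4$ theory, Phys. Rev. Lett. 58 (1987), 747--750.
\bibitem{Si} I. M. Sigal, Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions, Comm. Math. Phys. 153 (1993), 297--320.
\bibitem{U1} A. J. Ure\~na, Periodic solutions of singular equations, Topol. Methods Nonlinear Anal. 47 (2016), 55--72.
\bibitem{U2} A. J. Ure\~na, A counterexample for singular equations with indefinite weight, Adv. Nonlinear Stud. 17 (2017), 497--516.
\bibitem{W1} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.
\bibitem{W2} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.
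\bibitem{WTC} J. Weiss, M. Tabor, G. Carnevale, The Painlev\'e property for partial differential equations, J. Math. Phys. 24 (1983), 522--526.
\end{thebibliography}

\end{document}
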